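\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathpartir,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Atom}{\mathbb{A}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\Ru}{\textsc{Ru}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\bn}{\mathrm{bn}}
\newcommand{\fa}{\mathrm{fa}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\Act}{\mathit{Act}}
\newcommand{\ch}{\mathsf{ch}}
\newcommand{\pr}{\mathsf{pr}}
\newcommand{\rel}{\longrightarrow}
\newcommand{\fra}{\mathrel{\not\approx}}
\newcommand{\susp}[2]{#1\{\!\!\{#2\}\!\!\}}
\newcommand{\op}[1]{\mathit{#1}}

\begin{document}

\title{An Exact Rule Format for Nominal Transition Systems}
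\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The ACR format of Aceto et al.\ is meant to guarantee that the operational rules of a calculus with names induce a nominal transition system (NTS). We show that it does not, and we replace it with the variant format. The new format needs no stratification and recovers the case of the ACR theorem in which no variables are discarded. It is exact: relative to an optional invariant on supports, it admits precisely the specifications that induce an NTS whenever they are extended with an NTS. For flat specifications, such as those of the pi-calculus, membership in the format is NP-complete. A flat specification that contains a basic algebra of choice, prefixing and name generation induces an NTS if and only if it is in the format. Without that algebra, no recursively enumerable format is both sound and complete.
\end{abstract}

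\maketitle

\section{Introduction}

Our purpose in this paper is to determine which structural operational specifications of calculi with names and binders describe a nominal transition system. We work in the framework of Aceto, F\'abregas, Garc\'ia-P\'erez, Ing\'olfsd\'ottir and Ortega-Mall\'en~\cite{AFGIO19}, which brings together rule formats and nominal sets~\cite{Pit13}.

The \emph{nominal transition systems} (NTSs) of Parrow \emph{et al.}~\cite{PBEGW15} have two defining properties. The first is equivariance, which is obtained by closing the rules under permutations of names. The second is \emph{alpha-conversion of residuals}: a process that can extrude a private name can extrude, in its place, any name that is fresh for the action and the resulting process. The main theorem of~\cite{AFGIO19} (Thm.~5.13 there) offers a sufficient condition for this property, the \emph{ACR format}, which depends on a stratification supplied by the user. We know of no other rule format for it.

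That theorem is false as stated. Section~\ref{sec:acr} gives a counterexample with three rules, and Section~\ref{sec:pi} shows that the specifications of the early and late $\pi$-calculus in~\cite{AFGIO19} do not induce NTSs. We therefore look for a sound format, and we ask for one that is also complete. After fixing notation in Section~\ref{sec:prelim}, we obtain the following results.
\begin{itemize}
\item In Section~\ref{sec:format} we introduce the \emph{variant format}. A specification is in this format iff it is \emph{robust}, that is, it induces an NTS whenever it is extended with one (Thm.~\ref{thm:main}). Both notions are relative to an invariant on supports, which may be trivial and for which there is a canonical choice (Prop.~\ref{prop:least}). Sources and premisses may have any shape, and there may be infinitely many premisses. The ACR theorem for rules in which no variable is discarded is a consequence (Prop.~\ref{prop:acr}).
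\item In Section~\ref{sec:pi} we amend two rules of the $\pi$-calculus and show that the amended specifications are in the format.
\item In Section~\ref{sec:flat} we consider \emph{flat} specifications, a nominal counterpart of the pure tyft rules~\cite{GV92} whose premisses have variables as sources. For these, membership in the format is NP-complete (Thm.~\ref{thm:np}). If a flat specification contains a basic process algebra, then extensions need not be mentioned at all: it induces an NTS iff it is in the format (Thm.~\ref{thm:basic}).
\item In Section~\ref{sec:limits} we show that the restrictions in these results cannot simply be dropped. The flat specifications that induce an NTS are not recursively enumerable, and robustness is undecidable without flatness (Thm.~\ref{thm:limits}).
\end{itemize}
Section~\ref{sec:related} discusses related and future work. Three proofs are deferred to the appendix.

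\section{Preliminaries}\label{sec:prelim}

This section recalls the setting of~\cite{AFGIO19}, to which we add the notions of variant and of proof from hypotheses.

\subsection*{Nominal Terms and Renamings}
Let $\Atom$ be a countably infinite set of atoms, and let $\pi,\sigma,\tau$ range over its finite permutations. As in~\cite{Pit13}, we write $(a\,b)$ for a transposition, $\pi\cdot s$ for the permutation action, $\supp(s)$ for the support of $s$, $a\# s$ for $a\notin\supp(s)$, and $\langle a\rangle s$ for atom abstraction. A permutation \emph{fixes} a set of atoms iff it fixes each of its elements.

A signature $\Sigma$ has one atom sort $\ch$, some base sorts, and function symbols whose results have base sorts. \emph{Nominal terms} are built from atoms, atom abstractions, tuples and function symbols, so alpha-equivalent terms are equal. Those of the base sort $\pr$ are \emph{processes}. An \emph{extension} of $\Sigma$ adds a set of function symbols.

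A \emph{renaming} is a function $\rho:\Atom\to\Atom$ that moves finitely many atoms. Its support consists of those atoms and their images. We write $v\{\rho\}$ for the capture-avoiding application of $\rho$ to the free atoms of a nominal term $v$ (see~\cite{GH08}). Structural induction gives
\[
\supp(v\{\rho\})=\rho(\supp(v)),\qquad v\{\rho\}\{\rho'\}=v\{\rho'\circ\rho\},\qquad v\{\pi\}=\pi\cdot v,
\]
and also that $v\{\rho\}=v\{\rho'\}$ iff $\rho$ and $\rho'$ agree on $\supp(v)$.

\subsection*{Nominal Transition Systems}
We fix an equivariant set $\Act$ of nominal terms, the \emph{actions}, and an equivariant function $\bn$ giving the \emph{binding names} $\bn(\ell)\subseteq\supp(\ell)$ of each action. Neither changes when the signature is extended. A \emph{residual} is a pair $(\ell,q)$ of an action and a process. A \emph{transition} $p\rel r$ consists of a process $p$ and a residual $r$.

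\begin{defi}[NTS~\cite{PBEGW15}]
An equivariant set $T$ of transitions is an \emph{NTS} iff it satisfies \emph{alpha-conversion of residuals}: if $p\rel(\ell,q)$ is in $T$, $b\in\bn(\ell)$ and $c\#(\ell,q)$, then $p\rel(b\,c)\cdot(\ell,q)$ is in $T$.
\end{defi}

For $r=(\ell,q)$, let $F(r)=\supp(r)\setminus\bn(\ell)$. A \emph{variant} of $r$ is a residual $\sigma\cdot r$ where $\sigma$ fixes $F(r)$. Since $F(\sigma\cdot r)=F(r)$, being a variant is an equivariant equivalence relation. The variants of a transition $p\rel r$ are the transitions $p\rel r'$ with $r'$ a variant of $r$.

A \emph{conversion} of $\ell$ is a permutation $\sigma$ that fixes $\supp(\ell)\setminus\bn(\ell)$ and has $\supp(\sigma)\subseteq\bn(\ell)\cup\sigma(\bn(\ell))$. If $\bn(\ell)=\emptyset$, the only conversion is the identity. If $\bn(\ell)=\{b\}$, the other conversions are the $(b\,c)$ with $c\#\ell$.

\begin{lem}\label{lem:variants}
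The variants of $(\ell,q)$ are the residuals $\sigma\cdot(\ell,q)$, where $\sigma$ is a conversion of $\ell$ that fixes $\supp(q)\setminus\bn(\ell)$. An equivariant set of transitions is an NTS iff it is closed under variants.
\end{lem}

The proof is in Appendix~\ref{ap:prelim}. It follows that the least NTS containing a set $P$ of transitions is the set $\cl(P)$ of all permutation images of variants of elements of $P$.

\subsection*{Specifications}
\emph{Raw terms} are given by
\[
u::=x\mid a\mid\susp{u}{\rho}\mid[a]u\mid(u_1,\ldots,u_k)\mid f(u),
\]
where the variables $x$ have base sorts. The support of a raw term contains all the atoms written in it, including binders and the supports of its renamings. A \emph{valuation} $\varphi$ maps variables to nominal terms of the right sorts, all supported by one finite set. It extends homomorphically to raw terms, with $\varphi([a]u)=\langle a\rangle\varphi(u)$ and $\varphi(\susp{u}{\rho})=\varphi(u)\{\rho\}$. It \emph{satisfies} a freshness assertion $a\fra v$ iff $a\#\varphi(v)$.

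A \emph{rule} has the form
\begin{mathpar}
\inferrule*[right=Ru]{H=\{u_i\rel(\ell_i,u_i')\mid i\in I\}\qquad\nabla}{t\rel(\ell,t')}
\end{mathpar}
where $H$ is a finitely supported set of premisses, $\nabla$ is a finite set of freshness assertions, and $\ell,\ell_i\in\Act$. We use this notation for the components of \Ru\ throughout. An \emph{instance} of \Ru\ is given by a valuation $\varphi$ that satisfies $\nabla$. Its premisses are $\varphi(H)$ and its conclusion is $\varphi(t)\rel(\ell,\varphi(t'))$.

A \emph{specification} $\R$ is a set of rules over $\Sigma$ that is closed under permutations (the equivariant format of~\cite{AFGIO19}). It is \emph{finitary} iff each rule has finitely many premisses. It is \emph{finitely presented} iff it consists of the permutation images of finitely many such rules.

Let $T$ be a set of transitions over an extension $\Sigma'$ of $\Sigma$. We write $\R(T)$ for the least set of transitions over $\Sigma'$ that includes $T$ and is closed under the instances of the rules. Its elements are the roots of the well-founded proof trees that may use elements of $T$ as hypotheses. If $T$ is equivariant, then so is $\R(T)$. The relation \emph{induced} by $\R$ is $\R(\emptyset)$, taken over $\Sigma$.

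\begin{rem}
Two conventions differ from those of~\cite{AFGIO19}. First, variables of other sorts are allowed there. In a rule with finitely many variables they can be eliminated: a variable of product sort becomes a tuple, one of abstraction sort becomes $[a]x$ with $a$ fresh for the rule, and one of atom sort is replaced by each atom in turn. Second, renamings act there on raw terms and may capture atoms. The two actions agree on permutations, and our counterexamples do not depend on the choice.
\end{rem}

\section{The ACR Format Revisited}\label{sec:acr}

We recall Definitions~5.11 and~5.12 of~\cite{AFGIO19}. A \emph{partial strict stratification} is a partial map $S$ from pairs of a process and an action to ordinals, subject to two conditions for every rule and every valuation $\varphi$. If $\bn(\ell)\neq\emptyset$, then $S(\varphi(t),\ell)$ is defined. If $S(\varphi(t),\ell)$ is defined, then each $S(\varphi(u_i),\ell_i)$ is defined and smaller.

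The ACR format constrains the rules for which some $S(\varphi(t),\ell)$ is defined. It allows a substitution $\gamma$ to \emph{discard} variables that occur only in the source, by replacing them with ground terms. For every $b\in\bn(\ell)$, and for every atom $a$ other than those that are fresh in $t$ whatever the valuation, it requires
\begin{enumerate}
\item[(i)] $\{a\fra(\ell,t')\}\cup\nabla\vdash\{a\fra(\ell_i,u_i')\mid i\in I\}$,
\item[(ii)] $\{a\fra(\ell,t')\}\cup\nabla\cup\{a\fra u_i\mid i\in I\}\vdash\{a\fra\gamma(t)\}$, and
\item[(iii)] $\nabla\cup\{b\fra u_i\mid b\in\bn(\ell_i)\}\vdash\{b\fra\gamma(t)\}$.
\end{enumerate}
We read $\vdash$ as implication under all valuations, over all extensions of the signature. Conditions (i) and (ii) are shown as they are applied in Section~6 of~\cite{AFGIO19}. The definition there displays $t'$ and $u_i'$ without their actions. Our results hold for both readings.

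\begin{prop}\label{prop:false}
There is a specification in ACR format that does not induce an NTS.
\end{prop}
\begin{proof}
Take the operators $\op{nil}$, $\op{name}:\ch\to\pr$, $\op{sum}:\pr\times\pr\to\pr$ and $\op{dup}:\pr\to\pr$, and the actions $\beta(b)$ with $\bn(\beta(b))=\{b\}$. For each atom $b$ we have the rules
\begin{mathpar}
\inferrule*[right=Gen]{ }{\op{nil}\rel(\beta(b),\op{nil})}\and
\inferrule*[right=SumL]{x_1\rel(\beta(b),y)}{\op{sum}(x_1,x_2)\rel(\beta(b),y)}\and
\inferrule*[right=Dup]{x\rel(\beta(b),y)}{\op{dup}(x)\rel(\beta(b),\op{sum}(y,x))}
\end{mathpar}
Let $S(p,\ell)$ be the size of $p$. Rule \textsc{Gen} is in the format because every atom is fresh in $\op{nil}$. For \textsc{SumL} take $\gamma(x_2)=\op{nil}$, and for \textsc{Dup} take the empty $\gamma$. In both rules, after simplification, every assertion on the right of (i)--(iii) also occurs on the left. So the entailments hold, also in the syntactic sense of~\cite{AFGIO19}.

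Let $p=\op{sum}(\op{nil},\op{name}(b))$ and $c\neq b$. The rules prove $\op{dup}(p)\rel(\beta(b),\op{sum}(\op{nil},p))$. Alpha-conversion of residuals demands
\[
\op{dup}(p)\rel(\beta(c),\op{sum}(\op{nil},(b\,c)\cdot p)).
\]
However, every transition of $\op{dup}(p)$ leads to a process $\op{sum}(q,p)$, and $(b\,c)\cdot p\neq p$.
\end{proof}

The gap in the proof of Theorem~5.13 of~\cite{AFGIO19} lies in the inductive step. The induction hypothesis gives freshness in the source of a premiss only after the variables of \emph{that premiss's} last rule have been discarded. The proof then uses freshness in the source itself.

\section{The Variant Format}\label{sec:format}

The idea behind the ACR format is that certain transitions lose no names, so that converting a residual amounts to permuting the whole transition. We keep this idea as an optional invariant.

\begin{defi}[Loss bound]
A \emph{loss bound} is an equivariant map $K$ from actions to sets of atoms such that, for each $\ell$, either $K(\ell)=\Atom$ or $K(\ell)\subseteq\supp(\ell)\setminus\bn(\ell)$. A transition $p\rel(\ell,q)$ \emph{obeys} $K$ iff
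\[
\supp(p)\subseteq K(\ell)\cup(\supp(q)\setminus\bn(\ell)).
\]
We write $\top$ for the constant loss bound $\Atom$, which every transition obeys.
\end{defi}

The right-hand side is the same for all variants of $(\ell,q)$. Hence $\cl(P)$ obeys $K$ whenever $P$ does.

\begin{defi}[Robustness]
A specification $\R$ is \emph{$K$-robust} iff, for every extension of its signature and every NTS $T$ over that extension that obeys $K$, the set $\R(T)$ is an NTS that obeys $K$.
\end{defi}

Taking $T=\emptyset$ shows that a $K$-robust specification induces an NTS. Our format expresses robustness by conditions on the rules. These conditions record only which atoms may be free in each variable.

A \emph{pattern} for \Ru\ \emph{within} a finite set $A$ of atoms is a map $\theta$ from the variables of \Ru\ to subsets of $A$. The free atoms of a raw term under $\theta$ are given by
\begin{gather*}
\fa_\theta(x)=\theta(x),\qquad\fa_\theta(a)=\{a\},\\
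\fa_\theta([a]u)=\fa_\theta(u)\setminus\{a\},\qquad\fa_\theta(\susp{u}{\rho})=\rho(\fa_\theta(u)),
\end{gather*}
and by the union over the immediate subterms in the remaining cases. Induction on $u$ gives three facts.
\begin{enumerate}
\item[(F1)] If $\theta(x)=\supp(\varphi(x))$ for all $x$, then $\fa_\theta(u)=\supp(\varphi(u))$.
\item[(F2)] If $\theta$ is the pointwise union of a non-empty family $(\theta_j)_j$, then $\fa_\theta(u)=\bigcup_j\fa_{\theta_j}(u)$.
\item[(F3)] If $\supp(u)\subseteq A$ and $\theta'(x)=\theta(x)\cap A$ for all $x$, then $\fa_{\theta'}(u)=\fa_\theta(u)\cap A$.
\end{enumerate}
For (F3), note that the renamings in $u$ map $A$ into $A$ and move no other atom.

\begin{defi}[Admissible pattern]
A pattern $\theta$ \emph{obeys $K$ on} a formula $u\rel(\ell',u')$ iff $\fa_\theta(u)\subseteq K(\ell')\cup(\fa_\theta(u')\setminus\bn(\ell'))$. It is \emph{$K$-admissible} for \Ru\ iff it obeys $K$ on every premiss and $a\notin\fa_\theta(v)$ for every $a\fra v$ in $\nabla$. Given a conversion $\sigma$ of $\ell$, it is \emph{$(K,\sigma)$-admissible} iff, in addition, $\sigma$ fixes $\fa_\theta(t')\setminus\bn(\ell)$.
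\end{defi}

By (F2), if there is a $(K,\sigma)$-admissible pattern within $A$, then there is a greatest one.

Given $\theta$, let $\bar a_x$ list $\theta(x)$ without repetitions. Let $\Sigma_\theta$ extend $\Sigma$ with a new symbol $\hat x$ for each variable $x$ of the rule. This symbol takes $|\theta(x)|$ atoms and has the sort of $x$ as result. The \emph{generic valuation} $g_\theta$ is given by $g_\theta(x)=\hat x(\bar a_x)$.

\begin{defi}[Variant format]\label{def:format}
A \emph{test} is a triple $(\Ru,\sigma,A)$, where $\Ru\in\R$, $\sigma$ is a conversion of $\ell$, and $A$ is a finite set that includes $\supp(\Ru)\cup\supp(\sigma)$. It is \emph{minimal} iff $A$ equals this union. It \emph{succeeds} iff there is no $(K,\sigma)$-admissible pattern within $A$, or else the greatest such pattern $\theta$ satisfies
\[
g_\theta(t)\rel\sigma\cdot(\ell,g_\theta(t'))\quad\in\quad\R(\cl(g_\theta(H))).
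\]
The specification $\R$ is in \emph{variant format with respect to $K$} iff
\begin{enumerate}
\item[(V1)] for every rule, every $K$-admissible pattern obeys $K$ on the conclusion, and
\item[(V2)] every test succeeds.
\end{enumerate}
\end{defi}

For $K=\top$, condition (V1) is void. A test in which $\sigma$ is the identity always succeeds, by \Ru\ itself. Thus (V2) concerns only the rules whose conclusions have binding names.

\begin{exa}
Let $K=\top$ and consider the test $(\textsc{Dup},(b\,c),\{b,c\})$ for the specification in Proposition~\ref{prop:false}. The greatest pattern is $\theta(x)=\theta(y)=\{b\}$. The test asks for
\[
\op{dup}(\hat x(b))\rel(\beta(c),\op{sum}(\hat y(c),\hat x(c))),
\]
so it fails. Now add the assertion $b\fra x$ to \textsc{Dup}. Then $\theta(x)=\emptyset$, and the hypothesis $\hat x\rel(\beta(b),\hat y(b))$ has the variant $\hat x\rel(\beta(c),\hat y(c))$. From it the amended rule proves $\op{dup}(\hat x)\rel(\beta(c),\op{sum}(\hat y(c),\hat x))$, as required.
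\end{exa}

To pass from a test to an arbitrary instance we replace each symbol $\hat x$ by a term. In the next lemma, $B$ collects the atoms of these terms that the test does not mention. We write $\bar d/\bar a$ for the renaming that sends the list $\bar a$ to the list $\bar d$ and moves no other atom.

\begin{lem}[Instantiation]\label{lem:inst}
Let $\theta$ be a pattern within $A$, let $B$ be a finite set of atoms disjoint from $A$, and let $\varphi$ be a valuation over $\Sigma'$ with $\supp(\varphi(x))\subseteq\theta(x)\cup B$ for all $x$. There is a map $h$ from nominal terms over $\Sigma_\theta$ to nominal terms over $\Sigma'$ such that
\[
h(\hat x(\bar d))=\varphi(x)\{\bar d/\bar a_x\}.
\]
It is the identity on atoms, and it commutes with tuples, with the symbols of $\Sigma$ and with abstraction of atoms outside $B$. Moreover,
\begin{enumerate}
\item[(a)] $h(v\{\rho\})=h(v)\{\rho\}$ if $\supp(\rho)\cap B=\emptyset$;
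\item[(b)] $\supp(h(v))\subseteq\supp(v)\cup B$, with equality if $B=\emptyset$ and $\supp(\varphi(x))=\theta(x)$ for all $x$;
\item[(c)] $h(\psi(u))=(h\circ\psi)(u)$ for every valuation $\psi$ over $\Sigma_\theta$ and every raw term $u$ over $\Sigma$ with $\supp(u)\cap B=\emptyset$.
\end{enumerate}
\end{lem}

The proof is in Appendix~\ref{ap:format}. Note that $h\circ g_\theta=\varphi$. We apply $h$ to transitions and residuals by applying it to the processes in them.

\begin{lem}[Transfer]\label{lem:transfer}
Let $\varphi$ give an instance of $\Ru\in\R$ whose premisses obey $K$, and let $\sigma$ be a conversion of $\ell$ that fixes $\supp(\varphi(t'))\setminus\bn(\ell)$. Assume that
\begin{enumerate}
\item[(1)] all the tests $(\Ru,\sigma,A)$ succeed, or
\item[(2)] $\R$ is finitary and the minimal test for \Ru\ and $\sigma$ succeeds.
\end{enumerate}
Then $\varphi(t)\rel\sigma\cdot(\ell,\varphi(t'))$ belongs to $\R(\cl(\varphi(H)))$. It has a proof tree of the same shape as the one that makes the relevant test succeed.
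\end{lem}
\begin{proof}
Let $C=\bigcup_x\supp(\varphi(x))$. In case (1), put $A=\supp(\Ru)\cup\supp(\sigma)\cup C$ and $B=\emptyset$. In case (2), put $A=\supp(\Ru)\cup\supp(\sigma)$ and $B=C\setminus A$.

The pattern $x\mapsto\supp(\varphi(x))\cap A$ is $(K,\sigma)$-admissible. This follows from (F1) and, in case (2), from (F3), which applies because $A$ contains all the atoms written in \Ru. Hence the greatest $(K,\sigma)$-admissible pattern $\theta$ within $A$ exists, and $\supp(\varphi(x))\subseteq\theta(x)\cup B$ for all $x$.

Fix a proof tree that makes the test $(\Ru,\sigma,A)$ succeed. Write each of its hypotheses as $\pi\cdot(p\rel\tau\cdot r)$, where $p\rel r$ is in $g_\theta(H)$ and $\tau$ fixes $F(r)$. We may assume that $B$ is disjoint from the supports of these permutations and from the atoms written in the rules used in the tree. In case (1) this is trivial. In case (2) the tree is finite, so some permutation $\pi_0$ that fixes $A$ moves $B$ away from all those atoms. Replacing $\varphi$ by $x\mapsto\pi_0\cdot\varphi(x)$ preserves the assumptions and does not change $\theta$. The result for $\varphi$ then follows by applying $\pi_0^{-1}$.

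Now apply the map $h$ of Lemma~\ref{lem:inst} to every node of the tree. Suppose that a node is the conclusion of a rule under a valuation $\psi$. By (b) and (c), $h\circ\psi$ satisfies the freshness assertions of that rule. By (c), it gives an instance whose conclusion and premisses are the images of the node and of its children.

By (a), a hypothesis $\pi\cdot(p\rel\tau\cdot r)$ becomes $\pi\cdot(h(p)\rel\tau\cdot h(r))$. By (c), $h(p)\rel h(r)$ is in $\varphi(H)$. By (b), $F(h(r))\subseteq F(r)\cup B$, and $\tau$ fixes this set. So the image of the hypothesis is in $\cl(\varphi(H))$.

Finally, by (a) and (c), the root becomes $\varphi(t)\rel\sigma\cdot(\ell,\varphi(t'))$.
\end{proof}

\begin{thm}[Exact rule format for NTSs]\label{thm:main}
Let $\R$ be a specification and $K$ a loss bound. Then $\R$ is in variant format with respect to $K$ iff it is $K$-robust. In that case $\R$ induces an NTS. If $\R$ is finitary, it suffices to check \textup{(V2)} for the minimal tests.
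\end{thm}
\begin{proof}
Assume that (V1) holds and that all tests succeed, or that $\R$ is finitary, (V1) holds and all minimal tests succeed. Let $T$ be an NTS that obeys $K$, and let $U=\R(T)$. Let $G$ be the set of transitions that obey $K$ and have all their variants in $U$. Then $T\subseteq G$ by Lemma~\ref{lem:variants}. We show that $G$ is closed under the rules.

Consider an instance of \Ru\ with $\varphi(H)\subseteq G$. By (F1), the pattern $x\mapsto\supp(\varphi(x))$ is $K$-admissible, so the conclusion obeys $K$ by (V1). Since $U$ is equivariant, $\cl(\varphi(H))\subseteq U$. By Lemmas~\ref{lem:variants} and~\ref{lem:transfer}, every variant of the conclusion is in $\R(\cl(\varphi(H)))\subseteq U$. Thus the conclusion is in $G$. It follows that $U\subseteq G$, so $U$ is an NTS that obeys $K$.

Conversely, assume that $\R$ is $K$-robust, and let $\theta$ be $K$-admissible for \Ru. By (F1), $g_\theta$ satisfies $\nabla$, and $T=\cl(g_\theta(H))$ is an NTS over $\Sigma_\theta$ that obeys $K$. Hence $\R(T)$ is an NTS that obeys $K$, and it contains $g_\theta(t)\rel(\ell,g_\theta(t'))$. This transition obeys $K$, which gives (V1). All its variants are in $\R(T)$, which gives (V2).
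\end{proof}

In particular, the format for $\top$ cannot be enlarged without losing soundness or the freedom to combine specifications.

\begin{cor}
The class of specifications in variant format with respect to $\top$ is closed under unions. Every strictly larger class that is closed under unions contains a specification that does not induce an NTS.
\end{cor}
\begin{proof}
Adding rules or function symbols cannot make a test fail, which proves the first claim. Let $\R$ be outside the format. By Theorem~\ref{thm:main} there is an NTS $T$ such that $\R(T)$ is not an NTS. Let $\R_T$ consist of the ground axioms that denote the transitions in $T$. It is $\top$-robust, since $\R_T(T')=T\cup T'$, and so it is in the format. But $\R\cup\R_T$ induces $\R(T)$.
\end{proof}

Unlike a stratification, the loss bound need not be guessed.

\begin{prop}\label{prop:least}
Every specification $\R$ has a least loss bound $K_\R$ that satisfies \textup{(V1)}. If $\R$ is in variant format with respect to some $K$, then it is so with respect to $K_\R$.
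\end{prop}
\begin{proof}
Let $K_\R$ be the pointwise intersection of the loss bounds that satisfy (V1), among which is $\top$. A $K_\R$-admissible pattern is admissible for each of them. So it obeys each of them on the conclusion, and hence it obeys $K_\R$ there.

Now let $\R$ be in the format with respect to $K$, so that $K_\R\subseteq K$. If $\theta$ is $(K_\R,\sigma)$-admissible, then $g_\theta(H)$ obeys $K$. Lemma~\ref{lem:transfer}, applied to $K$ and $\varphi=g_\theta$, gives the transition that (V2) requires.
\end{proof}

We therefore say that $\R$ is \emph{in variant format} iff it is so with respect to $K_\R$. Next we recover the ACR theorem for the case in which no variables are discarded.

\begin{prop}\label{prop:acr}
Let $\R$ be in ACR format with every $\gamma$ empty. Let $\R'$ consist of the rules used in proof trees of induced transitions with binding names. Then $\R'$ is in variant format and $\R$ induces an NTS.
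\end{prop}
\begin{proof}
The set $\R'$ is closed under permutations. The stratification is defined at the root of each such tree, and hence at all its nodes. So every rule in $\R'$ satisfies (i)--(iii). Put $K(\ell)=\supp(\ell)\setminus\bn(\ell)$. (For the reading of (i) and (ii) without actions, put $K(\ell)=\emptyset$ and omit the actions from the freshness relations below.)

Let $\theta$ be $K$-admissible, let $\varphi=g_\theta$, and take $a\notin K(\ell)\cup(\supp(\varphi(t'))\setminus\bn(\ell))$. We show that $a\#\varphi(t)$. If $a\in\bn(\ell)$, then $a\#\varphi(u_i)$ whenever $a\in\bn(\ell_i)$, because the premisses obey $K$, and (iii) applies. Otherwise $a\#(\ell,\varphi(t'))$. Either $a$ is fresh in $t$ under every valuation, or (i) gives $a\#(\ell_i,\varphi(u_i'))$ for all $i$. In the latter case $a\#\varphi(u_i)$ for all $i$, because the premisses obey $K$, and (ii) applies. This proves (V1).

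If $\theta$ is $(K,\sigma)$-admissible, then (V1) shows that $\sigma$ fixes $\supp(\varphi(t))$. The transition required by (V2) is then the image of the conclusion under $\sigma$, and it is provable by equivariance.

So $\R'$ induces an NTS. The specifications $\R$ and $\R'$ induce the same transitions with binding names, and a transition without binding names is its only variant.
\end{proof}

\begin{rem}
The proof does not use the ordering given by the stratification, and requiring it excludes natural rules. Consider the rule that infers $\op{rep}(x)\rel(\ell,y)$ from $\op{par}(x,\op{rep}(x))\rel(\ell,y)$. It passes every test, since it leaves the residual unchanged. Together with the usual rules for $\op{par}$ it has no stratification when $\bn(\ell)\neq\emptyset$, since we would need $S(\op{rep}(p),\ell)>S(\op{par}(p,\op{rep}(p)),\ell)>S(\op{rep}(p),\ell)$.
\end{rem}

\section{Example of Application of the Variant Format to the \texorpdfstring{$\pi$}{pi}-Calculus}\label{sec:pi}

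Let $\R_E$ and $\R_L$ be the specifications of the early and late $\pi$-calculus in Section~6 of~\cite{AFGIO19}. The actions with binding names are $\op{boutA}(a,b)$ and, in $\R_L$, $\op{binA}(a,b)$. Both bind $b$. Up to symmetry, the rules that conclude such an action are the following, where $\bn(\ell)=\{b\}$ and \textsc{LIn} belongs to $\R_L$ only.
\begin{mathpar}
\inferrule*[right=SumL]{x_1\rel(\ell,y)}{\op{sum}(x_1,x_2)\rel(\ell,y)}\and
\inferrule*[right=ParResL]{x_1\rel(\ell,y)\qquad b\fra x_2}{\op{par}(x_1,x_2)\rel(\ell,\op{par}(y,x_2))}\and
\inferrule*[right=Res]{x\rel(\ell,y)\qquad d\fra\ell}{\op{new}([d]x)\rel(\ell,\op{new}([d]y))}\and
\inferrule*[right=LIn]{b\fra a}{\op{in}(a,[b]x)\rel(\op{binA}(a,b),x)}\and
\inferrule*[right=Rep]{x\rel(\ell,y)}{\op{rep}(x)\rel(\ell,\op{par}(y,\op{rep}(x)))}\and
\inferrule*[right=Open]{x\rel(\op{outA}(a,b),y)\qquad b\fra a}{\op{new}([b]x)\rel(\op{boutA}(a,b),y)}
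\end{mathpar}
We shall also use the axiom $\op{out}(a,b,x)\rel(\op{outA}(a,b),x)$ and the rule \textsc{SumL} for free outputs, which belong to both specifications.

\begin{prop}
Neither $\R_E$ nor $\R_L$ induces an NTS.
\end{prop}
\begin{proof}
We exhibit two independent failures. Let $a,b,c$ be distinct, and let
\[
p=\op{new}(\langle b\rangle\op{sum}(\op{out}(a,b,\op{null}),\op{out}(c,c,\op{null}))).
\]
Then $p\rel(\op{boutA}(a,b),\op{null})$ is provable and $c$ is fresh for its residual. The variant $p\rel(\op{boutA}(a,c),\op{null})$ is not provable. Indeed, \textsc{Res} cannot lead to $\op{null}$, and \textsc{Open} extrudes only atoms that are fresh for the source, whereas $c\in\supp(p)$.

Next let $q=\op{sum}(\op{new}(\langle b\rangle\op{out}(a,b,\op{null})),\op{out}(b,b,\op{null}))$. Then
\[
\op{rep}(q)\rel(\op{boutA}(a,b),\op{par}(\op{null},\op{rep}(q)))
\]
is provable. Its variant under $(b\,c)$ is not, because \textsc{Rep} copies $q$ unchanged and $(b\,c)\cdot q\neq q$.
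\end{proof}

We amend both specifications as follows. When $\bn(\ell)=\{b\}$, we add the assertion $b\fra x$ to \textsc{Rep}. We replace \textsc{Open} with the rule below, in which $c$ may be $b$. It is essentially the original rule of Milner, Parrow and Walker~\cite{MPW92}.
\begin{mathpar}
\inferrule*[right=Open$'$]{x\rel(\op{outA}(a,b),y)\qquad b\fra a\qquad c\fra(a,[b]y)}{\op{new}([b]x)\rel(\op{boutA}(a,c),\susp{y}{(b\,c)})}
\end{mathpar}

\begin{prop}
The amended specifications are in variant format with respect to $\top$, and so they induce NTSs.
\end{prop}
\begin{proof}
As $c$ varies, the residuals that \textsc{Open}$'$ derives from a premiss $p\rel(\op{outA}(a,b),q)$ are exactly the variants of $(\op{boutA}(a,b),q)$. Hence its tests succeed. For the other rules, consider a test with $\sigma=(b\,c)$, where $c$ is fresh for the residual of the generic conclusion.

For \textsc{SumL}, apply the rule for $\sigma\cdot\ell$ to the variant of the premiss under $\sigma$. The same works for \textsc{ParResL} and the amended \textsc{Rep}. There $b$ and $c$ are both fresh for the value of the copied variable, so $\sigma$ leaves that value unchanged and the new freshness assertion holds.

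For \textsc{LIn}, $b$ and $c$ are fresh for the source. The required transition is therefore the image of the conclusion under $\sigma$.

For \textsc{Res}, let $p\rel(\ell,q)$ be the premiss and let $e$ be fresh for $p,q,\ell,c$ and $d$. Applying $(d\,e)$ gives a hypothesis $p'\rel(\ell,q')$ with $\langle e\rangle p'=\langle d\rangle p$ and $\langle e\rangle q'=\langle d\rangle q$. Now $c\#(\ell,q')$, so $p'\rel\sigma\cdot(\ell,q')$ is a hypothesis too. Rule \textsc{Res} for $e$ and $\sigma\cdot\ell$ completes the proof.
\end{proof}

\section{Flat Specifications}\label{sec:flat}

In this section we study a class of specifications for which the tests are matching problems. It contains the specifications of the previous section.

\begin{defi}[Flat specification]
A finitely presented specification is \emph{flat} iff its rules have the form
\begin{mathpar}
\inferrule{x_1\rel(\ell_1,y_1)\quad\cdots\quad x_n\rel(\ell_n,y_n)\qquad\nabla}{f(s)\rel(\ell,t')}
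\end{mathpar}
where
\begin{itemize}
\item $s$ is built with tuples and abstractions from atoms and pairwise distinct variables of sort $\pr$,
\item the $y_i$ are distinct variables that do not occur in $s$,
\item each $x_i$ occurs in $s$ or is some $y_j$ with $j<i$, and
\item each variable in $\nabla$ or $t'$ occurs in $s$ or is some $y_i$.
\end{itemize}
\end{defi}

Given a pattern $\theta$, we call the terms $\pi\cdot g_\theta(x)$ \emph{generic terms}.

\begin{lem}\label{lem:onestep}
If $\R$ is flat, then a proof tree that makes a test succeed consists of a single instance of a rule. Its premisses are hypotheses, and its valuation maps variables to generic terms.
\end{lem}
\begin{proof}
The hypotheses lead from generic terms to generic terms, and no rule concludes a transition of a generic term. The root is not a hypothesis, so it is the conclusion of an instance of a rule. Matching the source assigns generic terms to the variables that occur there. Taking the premisses in order, we find that each has a generic term as its source. It is therefore a hypothesis, and it assigns a generic term to its target variable.
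\end{proof}

\begin{thm}\label{thm:np}
Deciding whether a flat specification is in variant format is NP-complete. So is deciding whether it is in variant format with respect to $\top$.
\end{thm}

Here the input is a finite presentation, together with the binding names of the actions in it. The proof is in Appendix~\ref{ap:flat}.

Theorem~\ref{thm:main} characterises the format in terms of all extensions. We now show that extensions are unnecessary when the calculus has a few simple operators, because these can imitate the generic terms.

\begin{defi}[Basic algebra]
Let $\Lambda$ be the set of actions in the premisses and conclusions of $\R$. Choose a representative $\ell$ of each orbit of $\Lambda$, and a list $\bar a_\ell$ of the atoms in its support. The \emph{basic operators} are $\op{nil}$, $\op{name}:\ch\to\pr$, $\op{sum}:\pr\times\pr\to\pr$, $\op{any}:[\ch]\pr\to\pr$, and a prefix $\op{pre}_\ell:\ch^{|\bar a_\ell|}\times\pr\to\pr$ for each representative. The \emph{basic rules} are the permutation images of
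\begin{mathpar}
\inferrule{x_j\rel(\ell,y)}{\op{sum}(x_1,x_2)\rel(\ell,y)}\and
\inferrule{x\rel(\ell,y)}{\op{any}([a]x)\rel(\ell,y)}\and
\inferrule{\{c\fra x\mid c\in\supp(\sigma)\setminus\bn(\ell)\}}{\op{pre}_\ell(\bar a_\ell,x)\rel(\sigma\cdot\ell,\susp{x}{\sigma})}
\end{mathpar}
where $j\in\{1,2\}$, $a$ is any atom, $\ell$ is a representative and $\sigma$ is a conversion of $\ell$. We say that $\R$ \emph{contains the basic algebra} iff its signature has the basic operators, and its rules with a source headed by a basic operator are exactly the basic rules.
\end{defi}

The other rules may use the basic operators freely in their targets. For a representative $\ell$ and $\ell'=\pi\cdot\ell$, we write $\ell'.q$ for $\op{pre}_\ell(\pi\cdot\bar a_\ell,q)$. This process has support $\supp(\ell',q)$. By Lemma~\ref{lem:variants}, its residuals are exactly the variants of $(\ell',q)$. Hence the rules for prefixes pass their tests. The other basic rules pass theirs because they leave the residual unchanged.

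\begin{thm}[Completeness without extensions]\label{thm:basic}
Let $\R$ be a flat specification that contains the basic algebra. Then $\R$ induces an NTS iff it is in variant format, iff it is in variant format with respect to $\top$.
\end{thm}
\begin{proof}
By Theorem~\ref{thm:main} and Proposition~\ref{prop:least}, it suffices to assume that the induced relation $U$ is an NTS and to prove (V2) for $\top$. Fix a test $(\Ru,\sigma,A)$ with greatest pattern $\theta$. The \emph{size} of a nominal term is the number of occurrences of function symbols in it. Let $N$ bound the number of occurrences of function symbols in the target of any rule of $\R$.

We define a process $p_x$ for each variable $x$ of \Ru, first for $y_n,\ldots,y_1$ and then for the variables in $s$. Let $q_x$ be the sum of
\begin{itemize}
\item the processes $\ell_i.p_{y_i}$, for the $i$ with $x_i=x$,
\item the processes $\op{name}(a)$, for $a\in\theta(x)$, and
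\item a padding $\op{any}(\langle e\rangle\cdots\op{any}(\langle e\rangle\op{nil})\cdots)$.
\end{itemize}
Let $e_1,\ldots,e_m$ list $\supp(q_x)\setminus\theta(x)$, and put
\[
p_x=\op{any}(\langle e_1\rangle\cdots\op{any}(\langle e_m\rangle q_x)\cdots).
\]
Then $\supp(p_x)=\theta(x)$. We choose the paddings so that the sizes of the $p_x$ are pairwise distinct multiples of $N+1$. Let $h$ be the map of Lemma~\ref{lem:inst} for $\varphi(x)=p_x$ and $B=\emptyset$. It is equivariant and preserves supports.

\emph{Claim 1. For every generic term $g$, the residuals of $h(g)$ in $U$ are the images under $h$ of the residuals of $g$ in $\cl(g_\theta(H))$.}

By equivariance we may take $g=g_\theta(x)$. Its residuals are the $\pi\cdot r$, where $\pi$ fixes $\theta(x)$ and $r$ is a variant of $(\ell_i,g_\theta(y_i))$ for some $i$ with $x_i=x$. The residuals of $q_x$ are the variants of the corresponding $(\ell_i,p_{y_i})$. These are the images of those $r$, since $h$ is equivariant and preserves supports.

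The residuals of a process $\op{any}(\langle e\rangle q)$ are the $\pi\cdot r'$, where $r'$ is a residual of $q$ and $\pi$ fixes $\supp(q)\setminus\{e\}$. Hence each residual of $p_x$ is $\pi\cdot r'$, for a residual $r'$ of $q_x$ and some $\pi$ that fixes $\theta(x)$. Conversely, each such $\pi\cdot r'$ is a residual of $p_x$, because $p_x\rel r'$ is in $U$ and $\pi\cdot p_x=p_x$. This proves the claim.

\emph{Claim 2. The map $h$ is injective on the terms of each sort that have at most $N$ occurrences of symbols from $\Sigma$.}

Let $h(v)=h(w)$ and proceed by induction on the structure of $v$. The cases of atoms, tuples and abstractions are immediate. Modulo $N+1$, the size of $h(v)$ is the number of occurrences of symbols from $\Sigma$ in $v$. For terms of base sort there are therefore two cases. In the first, both $v$ and $w$ are headed by symbols of $\Sigma$. These symbols coincide and the induction hypothesis applies. In the second, $v=\hat x(\bar d)$ and $w=\hat z(\bar d')$. Comparing sizes gives $x=z$. Then $p_x\{\bar d/\bar a_x\}=p_x\{\bar d'/\bar a_x\}$ gives $\bar d=\bar d'$, because $\supp(p_x)=\theta(x)$. This proves the claim.

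The valuation $\varphi$ satisfies $\nabla$ by (F1), and $\varphi(H)\subseteq U$ by Claim~1. So $U$ contains $\varphi(f(s))\rel(\ell,\varphi(t'))$. Since $U$ is an NTS, it also contains the variant
\[
\varphi(f(s))\rel\sigma\cdot(\ell,\varphi(t')).
\]
This variant is the conclusion of some rule $\Ru'$, with source $f(s')$ and target process $t''$, under a valuation $\psi$ whose premisses are in $U$. We construct a valuation $\psi_0$ into generic terms such that $h\circ\psi_0=\psi$.

We have $\psi(s')=h(v)$, where $v=g_\theta(s)$ is built from atoms and generic terms with tuples and abstractions. By induction on $s'$, any such equation yields $\psi_0$ on the variables of $s'$ with $\psi_0(s')=v$. A variable has sort $\pr$, so it meets a generic term. An atom meets the same atom. The components of a tuple share no variables. If $s'=[a]s''$, then $a\#h(v)$ and hence $a\#v$. So $v=\langle a\rangle v'$ and $\psi(s'')=h(v')$ for some $v'$ of the same kind.

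Next we take the premisses of $\Ru'$ in order. For each of them, Claim~1 provides a generic term for its target variable that makes it an element of $\cl(g_\theta(H))$. The resulting $\psi_0$ satisfies the freshness assertions of $\Ru'$, because $h$ preserves supports. Finally,
\[
h(\psi_0(t''))=\psi(t'')=\sigma\cdot\varphi(t')=h(\sigma\cdot g_\theta(t')),
\]
so $\psi_0(t'')=\sigma\cdot g_\theta(t')$ by Claim~2. The instance of $\Ru'$ given by $\psi_0$ makes the test succeed.
\end{proof}

\begin{cor}
A flat specification is $\top$-robust iff it induces an NTS after the basic algebra is added with new operator symbols. Among the flat specifications that contain the basic algebra, inducing an NTS is an NP-complete property.
\end{cor}
\begin{proof}
The basic rules pass their tests. By Lemma~\ref{lem:onestep} they do not affect the tests of the other rules. The first claim now follows from Theorems~\ref{thm:main} and~\ref{thm:basic}. The second follows from Theorems~\ref{thm:np} and~\ref{thm:basic}. The reduction in Appendix~\ref{ap:flat} uses two orbits of actions, so the algebra added to it has constant size.
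\end{proof}

\section{Limits of Rule Formats for NTSs}\label{sec:limits}

One would like a decidable format that holds exactly when a specification induces an NTS, with no further assumption. We show that there is none.

We use the following result. A \emph{nondeterministic generalised sequential machine} has an initial state, a set of final states, and finitely many moves $(s,i,w,s')$. Such a move reads the letter $i$, writes the word $w$ and passes from state $s$ to state $s'$. The machine thus defines a relation between input and output words. Griffiths~\cite{Gri68} proved that it is undecidable whether two such machines define the same relation.

\begin{thm}\label{thm:limits}\leavevmode
\begin{enumerate}
\item[(a)] The set of flat specifications that induce an NTS is not recursively enumerable, even if each rule has at most one premiss.
\item[(b)] The set of finitely presented specifications in variant format is recursively enumerable but undecidable.
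\end{enumerate}
\end{thm}
\begin{proof}
We treat letters as unary operators, and write $w(u)$ for the result of applying the letters of the word $w$ to $u$. As before, $\bn(\beta(b))=\{b\}$. The other actions below are constants.

(a) Take two machines with disjoint sets of states, initial states $s_1,s_2$ and relations $M_1,M_2$. Use their states as actions. Take an axiom $\op{nil}\rel(s,\op{nil})$ for each final state $s$, the first rule below for each move $(s,i,w,s')$, and the other two rules for all atoms $a,b$.
\begin{mathpar}
\inferrule{x\rel(s',y)}{i(x)\rel(s,w(y))}\and
\inferrule{x\rel(s_1,y)\qquad b\fra a}{f(a,x)\rel(\beta(b),y)}\and
\inferrule{x\rel(s_2,y)}{f(a,x)\rel(\beta(b),y)}
\end{mathpar}
The transitions with binding names are the $f(a,w(\op{nil}))\rel(\beta(b),w'(\op{nil}))$ such that either $(w,w')\in M_2$, or $(w,w')\in M_1$ and $b\neq a$. The variants of such a transition are obtained by replacing $b$ with any atom, including $a$. So the specification induces an NTS iff $M_1\subseteq M_2$. This inclusion is undecidable, by Griffiths' theorem. Its failure is recursively enumerable, since membership in $M_1$ and $M_2$ is decidable. Hence the inclusion is not recursively enumerable.

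(b) Appendix~\ref{ap:flat} shows, without using flatness, that $K_\R$ and the greatest patterns are computable. Up to permutation there are finitely many minimal tests, and the success of each is witnessed by a finite tree. This gives enumerability.

For undecidability, let $(v_j,w_j)_j$ be an instance of Post's correspondence problem~\cite{Pos46}, and let $\kappa$ be an action. For all $j$, $a$ and $b$ take the rules
\begin{mathpar}
\inferrule{ }{\op{nil}\rel(\kappa,\op{pair}(v_j(\op{nil}),w_j(\op{nil})))}\and
\inferrule{\op{nil}\rel(\kappa,\op{pair}(y,z))}{\op{nil}\rel(\kappa,\op{pair}(v_j(y),w_j(z)))}\and
\inferrule{b\fra a}{f(a)\rel(\beta(b),\op{nil})}\and
\inferrule{\op{nil}\rel(\kappa,\op{pair}(y,y))}{f(a)\rel(\beta(b),\op{nil})}
\end{mathpar}
If the instance has a solution, then $f(a)\rel(\beta(b),\op{nil})$ is provable for all $a$ and $b$, and every test succeeds. Otherwise it is provable exactly when $b\neq a$. In that case the induced relation is not an NTS, so the specification is not in the format.
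\end{proof}

\section{Related and Future Work}\label{sec:related}

The closest work is that of Aceto \emph{et al.}~\cite{AFGIO19}, to whom we owe the problem, the specification framework and the invariant that loss bounds generalise. They also study residuals of abstraction sort, in which alpha-conversion is built in, as it is in the formalisation of the $\pi$-calculus by Bengtson and Parrow~\cite{BP09}. Their comparison of the two presentations of the $\pi$-calculus relies on the ACR theorem, and we have not re-examined it.

Freezing the variables of a rule and asking whether its conclusion is derivable is a classical technique in database theory. Chandra and Merlin~\cite{CM77} use it for containment of conjunctive queries, which is likewise NP-complete, and Sagiv~\cite{Sag88} uses it for uniform containment of Datalog programs. In a nominal setting, Gabbay and Mathijssen~\cite{GM09} replace unknowns with new symbols applied to atoms in their completeness proof for nominal algebra. Our generic valuations adapt these ideas. For properties of operators that are established by matching rules, see also~\cite{ACI12}.

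Urban, Berghofer and Norrish~\cite{UBN07}, and more generally van Br\"ugge, McKinna, Popescu and Traytel~\cite{BMPT25}, give conditions under which the bound names in an inductive rule may be assumed fresh. Their aim is a stronger induction principle, whereas ours is a closure property of the defined relation. Fiore and Staton~\cite{FS09} give a GSOS-like format for name-passing calculi, whose purpose is congruence of bisimilarity.

Several questions remain. The congruence format for the bisimilarity of~\cite{PBEGW15} that is called for in~\cite{AFGIO19} is not addressed here, and flat specifications in variant format are a natural place to look for it. Our proofs use the monotonicity of the rules, so negative premisses require a separate argument. Finally, it would be useful to know which operators of existing calculi can take the place of the basic algebra in Theorem~\ref{thm:basic}.

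\begin{thebibliography}{PBEGW15}

\bibitem[ACI12]{ACI12} L.~Aceto, M.~Cimini and A.~Ing\'olfsd\'ottir. Proving the validity of equations in GSOS languages using rule-matching bisimilarity. \emph{Math. Structures Comput. Sci.}, 22(2), 2012.

\bibitem[AFGIO19]{AFGIO19} L.~Aceto, I.~F\'abregas, \'A.~Garc\'ia-P\'erez, A.~Ing\'olfsd\'ottir and Y.~Ortega-Mall\'en. Rule formats for nominal process calculi. \emph{Log. Methods Comput. Sci.}, 15(4):2:1--2:46, 2019. arXiv:1807.02081.

\bibitem[BMPT25]{BMPT25} J.~van Br\"ugge, J.~McKinna, A.~Popescu and D.~Traytel. Barendregt convenes with Knaster and Tarski: strong rule induction for syntax with bindings. \emph{Proc. ACM Program. Lang.}, 9(POPL):1687--1718, 2025.

\bibitem[BP09]{BP09} J.~Bengtson and J.~Parrow. Formalising the pi-calculus using nominal logic. \emph{Log. Methods Comput. Sci.}, 5(2), 2009.

\bibitem[CM77]{CM77} A.~K. Chandra and P.~M. Merlin. Optimal implementation of conjunctive queries in relational data bases. In \emph{STOC}, 1977.

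\bibitem[FS09]{FS09} M.~Fiore and S.~Staton. A congruence rule format for name-passing process calculi. \emph{Inform. and Comput.}, 207(2), 2009.

\bibitem[GH08]{GH08} M.~J. Gabbay and M.~Hofmann. Nominal renaming sets. In \emph{LPAR}, 2008.

\bibitem[GM09]{GM09} M.~J. Gabbay and A.~Mathijssen. Nominal (universal) algebra: equational logic with names and binding. \emph{J. Logic Comput.}, 19(6), 2009.

\bibitem[Gri68]{Gri68} T.~V. Griffiths. The unsolvability of the equivalence problem for $\Lambda$-free nondeterministic generalized machines. \emph{J. ACM}, 15(3):409--413, 1968.

\bibitem[GV92]{GV92} J.~F. Groote and F.~Vaandrager. Structured operational semantics and bisimulation as a congruence. \emph{Inform. and Comput.}, 100(2), 1992.

\bibitem[MPW92]{MPW92} R.~Milner, J.~Parrow and D.~Walker. A calculus of mobile processes, I and II. \emph{Inform. and Comput.}, 100(1), 1992.

\bibitem[PBEGW15]{PBEGW15} J.~Parrow, J.~Borgstr\"om, L.-H. Eriksson, R.~Gutkovas and T.~Weber. Modal logics for nominal transition systems. In \emph{CONCUR}, 2015.

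\bibitem[Pit06]{Pit06} A.~M. Pitts. Alpha-structural recursion and induction. \emph{J. ACM}, 53(3), 2006.

\bibitem[Pit13]{Pit13} A.~M. Pitts. \emph{Nominal Sets: Names and Symmetry in Computer Science}. Cambridge University Press, 2013.

\bibitem[Pos46]{Pos46} E.~L. Post. A variant of a recursively unsolvable problem. \emph{Bull. Amer. Math. Soc.}, 52:264--268, 1946.

\bibitem[Sag88]{Sag88} Y.~Sagiv. Optimizing Datalog programs. In \emph{Foundations of Deductive Databases and Logic Programming}. Morgan Kaufmann, 1988.

\bibitem[UBN07]{UBN07} C.~Urban, S.~Berghofer and M.~Norrish. Barendregt's variable convention in rule inductions. In \emph{CADE}, 2007.

\end{thebibliography}

\appendix

\section{Preliminaries}\label{ap:prelim}

\begin{proof}[Proof of Lemma~\ref{lem:variants}]
Let $r=(\ell,q)$. A conversion of $\ell$ that fixes $\supp(q)\setminus\bn(\ell)$ fixes $F(r)$. Conversely, let $\pi$ fix $F(r)$. The set $\bn(\ell)\cup\pi(\bn(\ell))$ is finite and disjoint from $F(r)$. Extend the restriction of $\pi$ to $\bn(\ell)$ to a permutation $\sigma$ of that set. Then $\sigma$ is a conversion that fixes $F(r)$. It agrees with $\pi$ on $\supp(r)$, so $\sigma\cdot r=\pi\cdot r$.

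A transposition $(b\,c)$ with $b\in\bn(\ell)$ and $c\#r$ fixes $F(r)$. Hence closure under variants implies alpha-conversion of residuals. For the converse, let $\pi$ fix $F(r)$ and let $\bn(\ell)=\{b_1,\ldots,b_k\}$. Choose distinct atoms $e_1,\ldots,e_k$ that are fresh for $r$ and $\pi\cdot r$. Apply $(b_1\,e_1),\ldots,(b_k\,e_k)$ in turn, and then $(e_1\,\pi(b_1)),\ldots,(e_k\,\pi(b_k))$. Each step swaps a binding name with an atom that is fresh for the current residual. The result is $\pi\cdot r$.
\end{proof}

\section{The Variant Format}\label{ap:format}

\begin{proof}[Proof of Lemma~\ref{lem:inst}]
Let $\rho$ be a renaming whose support is disjoint from $B$. The renamings $\rho\circ(\bar d/\bar a_x)$ and $\rho(\bar d)/\bar a_x$ agree on $\theta(x)$, and both are the identity on $B$. Therefore
\begin{equation}\label{eq:generic}
\varphi(x)\{\bar d/\bar a_x\}\{\rho\}=\varphi(x)\{\rho(\bar d)/\bar a_x\}.
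\end{equation}
Taking $\rho$ to be a permutation shows that the clauses defining $h$ are supported by $B$. The clause $h(\langle a\rangle v)=\langle a\rangle h(v)$, for $a\notin B$, gives a result for which $a$ is fresh. So $h$ is well defined by alpha-structural recursion~\cite{Pit06}.

We prove (a) and (b) by induction on $v$, choosing bound atoms outside $B$ and, for (a), outside $\supp(\rho)$. The only case that does not follow directly from the induction hypothesis is $v=\hat x(\bar d)$. There (a) is~\eqref{eq:generic}. For (b), $\supp(h(v))$ is the image of $\supp(\varphi(x))$ under $\bar d/\bar a_x$. This image consists of atoms of $\bar d$ and atoms of $B$. If $\supp(\varphi(x))=\theta(x)$, it consists exactly of the atoms of $\bar d$.

Item (c) follows by induction on $u$. The case $\susp{u'}{\rho}$ uses (a), and the case $[a]u'$ uses $a\notin B$.
\end{proof}

\section{Flat Specifications}\label{ap:flat}

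\begin{proof}[Proof of Theorem~\ref{thm:np}]
The first two steps apply to every finitely presented specification.

\emph{Computing greatest patterns.} Each admissibility condition has the form $a\notin\fa_\theta(u)$, or the form `$a\in\fa_\theta(u)$ implies $a\in Y(\theta)$' with $Y$ monotone in $\theta$. Start with $\theta(x)=A$ for all $x$. If the current $\theta$ violates a condition, then $a\notin\fa_{\theta'}(u)$ for every solution $\theta'$ below $\theta$. If $a$ is free in $u$ under the empty pattern, there is no solution. Otherwise, by (F2), some single atom $d\in\theta(x)$, for some $x$, already makes $a$ free in $u$. No solution has $d$ at $x$, and we delete it. Repeating this finds the greatest solution, if there is one, in polynomial time.

\emph{Computing $K_\R$.} Start with $K(\ell)=\emptyset$ for all $\ell$. Condition (V1) fails iff there are a rule in the presentation, an atom $a$ and a $K$-admissible pattern $\theta$ such that
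\[
a\in\fa_\theta(t)\qquad\text{and}\qquad a\notin K(\ell)\cup(\fa_\theta(t')\setminus\bn(\ell)).
\]
By (F3) we may take $\theta$ within $\supp(\Ru)\cup\{a\}$. By equivariance, $a$ may be taken from $\supp(\Ru)$ or be one fixed further atom. For each such $a$, it suffices to inspect the greatest $K$-admissible pattern that satisfies the condition on the right.

If we find a violation and $a\in\supp(\ell)\setminus\bn(\ell)$, we add $a$ to $K(\ell)$. For any other violation we set $K(\ell)=\Atom$. In both cases we update the whole orbit of $\ell$ equivariantly. The inclusion $K\subseteq K_\R$ is preserved, because $\theta$ is also $K_\R$-admissible and so $a\in K_\R(\ell)$. After polynomially many rounds (V1) holds, and then $K=K_\R$.

\emph{Membership in NP.} Let $K$ be $K_\R$ or $\top$, so that (V1) holds. We claim that it suffices to check the minimal tests with $\sigma=(b\,c)$, where $b\in\bn(\ell)$ and $c\#\ell$. Assume that these succeed, and let $T$ be an NTS that obeys $K$. Let $T'$ consist of $T$ and the conclusions of all instances whose premisses are in $T$. Then $T'$ is equivariant, and it obeys $K$ by (V1). It satisfies alpha-conversion of residuals by Lemmas~\ref{lem:transfer} and~\ref{lem:onestep}. Since $\R$ is finitary, $\R(T)$ is the union of the chain $T\subseteq T'\subseteq T''\subseteq\cdots$. Hence $\R$ is $K$-robust, and the claim follows by Theorem~\ref{thm:main}.

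Up to permutation there are polynomially many such tests. By Lemma~\ref{lem:onestep}, the success of each is certified by the following data: a rule of the presentation and a permutation of it; a generic term for each of its variables; and, for each of its premisses, an element of $g_\theta(H)$, a conversion and a permutation. Only polynomially many atoms are involved, and the certificate can be checked in polynomial time.

\emph{Hardness.} We reduce from the clique problem. Let $G$ be a graph and let $C$ be the complete graph on $k$ vertices, where $2\leq k\leq|G|$. Take the vertices to be atoms, and let $d$ be an atom that is not a vertex. For a graph $X$, let $H_X$ contain a premiss $x\rel(\op{edge}(a,a'),y_{aa'})$ for each ordered pair $(a,a')$ of adjacent vertices. The actions $\op{edge}(a,a')$ have no binding names. Take the permutation images of the two families of rules
\begin{mathpar}
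\inferrule*[right={$(b\neq d)$}]{H_G}{f(d,x)\rel(\beta(b),\op{nil})}\and
\inferrule*[right={(any $b$)}]{H_C}{f(d,x)\rel(\beta(b),\op{nil})}
\end{mathpar}
This specification is flat and has a presentation of polynomial size. Every test succeeds by a rule of the same family, except for the tests of the first family with $\sigma=(b\,d)$.

In such a test the greatest pattern assigns $A$ to every variable, whatever $K$ is. A permutation that leaves $g_\theta(x)$ unchanged therefore fixes every vertex of $G$. So the actions of the hypotheses with source $g_\theta(x)$ are exactly the $\op{edge}(a,a')$ with $a,a'$ adjacent in $G$. The required transition $f(d,g_\theta(x))\rel(\beta(d),\op{nil})$ can only come from the second family. A permutation image of a rule in that family applies iff the images of the $k$ vertices of $C$ form a clique in $G$. Hence the specification is in the format, with respect to $\top$ or to $K_\R$, iff $G$ has a clique of size $k$.
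\end{proof}

\end{document}
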